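\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Fuglede's conjecture over $\F_2$]{Fuglede's conjecture over $\F_2$: dense sets and the rank-ten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ferguson and Sothanaphan that a binary log-Hadamard matrix whose order is not a power of two has rank at least ten. Thus $\F_2^d$ contains a spectral set whose size is not a power of two if and only if $d\ge10$. The critical order is $48$, which we exclude using two cubic forms attached to the matrix and the published classification of triply even codes of length $48$. We also prove Fuglede's conjecture, in every dimension, for all subsets of $\F_2^d$ of density greater than $3/16$. From this we obtain the asymptotic number of spectral sets and of tiles in $\F_2^d$, and show that the two families differ in a proportion of their members that is doubly exponentially small in $d$. The implication from spectrality to tiling in $\F_2^9$ is reduced to the sizes $32$ and $64$, which we do not settle.
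\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonempty subset $A$ of a finite abelian group $G$ is called \emph{spectral} if some $|A|$ characters of $G$ are pairwise orthogonal on $A$. It is a \emph{tile} if $G$ can be partitioned into translates $A+t$, $t\in T$, in which case we write $A\oplus T=G$. Fuglede \cite{Fug74} conjectured that the corresponding two properties of subsets of $\mathbb{R}^d$ are equivalent. Tao \cite{Tao04} disproved this, starting from the observation that a Hadamard matrix of order $12$ gives a spectral set of twelve points in a binary vector space. Such a set cannot tile, because its size is not a power of two. Finite groups have since supplied Euclidean counterexamples down to dimension two \cite{Zha26}.

The conjecture for $\F_p^d$ was studied systematically by Aten et al.\ \cite{AAB17}. In the binary case, Ferguson and Sothanaphan \cite{FS20} established it for $d\le6$ and placed Tao's twelve-point set in $\F_2^{10}$. Kadowaki \cite{Kad26} recently established it for $d=7$. Ferguson and Sothanaphan ended their paper with two conjectures on dephased binary log-Hadamard matrices whose order is not a power of two \cite[Section~5]{FS20}: that the rank depends only on the order, and that it is at least ten. They proposed to derive the second from the first by computation. This route is not available, since by Phelps, Rif\`a and Villanueva \cite{PRV06} every rank from $12$ to $23$ occurs in order $48$. Kadowaki proved the lower bound nine, and the bound ten for all orders other than $48$ and $96$ \cite[Remark~4.5]{Kad26}. The Hadamard matrices of these two orders have not been classified. Our first result proves the second conjecture.

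\begin{theorem}\label{thm:main}
A dephased binary log-Hadamard matrix whose order is not a power of two has rank at least ten. Consequently, all spectral subsets of $\F_2^d$ have size a power of two if and only if $d\le9$.
\end{theorem}

Our other two results hold in all dimensions. A \emph{transversal} of a subspace $K$ is a set that meets each coset of $K$ in exactly one point.

\begin{theorem}\label{thm:dense}
Let $A\subseteq\F_2^d$ with $|A|>\frac3{16}\,2^d$. The following are equivalent: $A$ is spectral; $A$ is a tile; $A$ is a transversal of a subspace with one, two or four elements.
\end{theorem}

Spectral sets of density at least $1/2$ were known to tile \cite{AAB17}, and tiles of density at least $1/8$ are spectral \cite[Corollary~3.4]{Kad26}. The new content of Theorem~\ref{thm:dense} is the implication from spectrality to tiling below density $1/2$. It covers enough sets to show that the conjecture, though false for $d\ge10$, is true for almost all spectral sets and almost all tiles.

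\begin{theorem}\label{thm:count}
Let $n=2^d$. The number of spectral subsets of $\F_2^d$ and the number of tiles of $\F_2^d$ are both
\[
\tfrac16(n-1)(n+4)\,2^{n/2}+O(2^{0.46n}).
\]
Only $O(2^{0.46n})$ sets have exactly one of the two properties.
\end{theorem}

\emph{Dense sets.} A spectral set of density below $1/2$ has four disjoint translates, indexed by a subspace, and so does its spectrum. We compare the two sets that these translates leave uncovered. Above density $3/16$ the Fourier matrix between them is invertible, and a translation symmetry then forces both to be empty.

\emph{The rank bound.} A $2$-adic inequality leaves only order $48$ and rank nine. In that case the spectral set and its spectrum each carry an alternating trilinear form. Counting in two ways the quadrics that contain the sets shows that one form has rank three. This places three quarters of the rows of the matrix in a triply even code, which turns out to be impossible.

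\emph{Dependencies.} Theorem~\ref{thm:main} uses the computer-assisted classification of maximal triply even codes of length $48$ by Betsumiya and Munemasa \cite{BM12}, stated as Theorem~\ref{thm:BM}, and the twelve-point example of \cite{FS20}. The proofs of Theorems~\ref{thm:dense} and~\ref{thm:count} are self-contained. We do not resolve Fuglede's conjecture in $\F_2^9$: Corollary~\ref{cor:nine} leaves spectral sets of sizes $32$ and $64$ undecided.

\emph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}, and Section~\ref{sec:count} deduces Theorem~\ref{thm:count}. Section~\ref{sec:card} reduces Theorem~\ref{thm:main} to order $48$, and Section~\ref{sec:cubic} analyzes that order. Section~\ref{sec:proof} finishes the proof and records what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $G=\F_2^d$, $n=2^d$ and $\chi_u(x)=(-1)^{u\cdot x}$. For a real function $f$ on $G$ let $\wh f(u)=\sum_xf(x)\chi_u(x)$, so that $\sum_u\wh f(u)^2=n\|f\|^2$. For $A\subseteq G$ we abbreviate $\wh{\one_A}$ to $\wh A$ and put
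\[
\Sigma_A=\{u\ne0:\wh A(u)\ne0\}.
\]
This set is empty only when $A=\emptyset$ or $A=G$.

Two sets $A,B\subseteq G$ of the same size $m\ge1$ form a \emph{spectral pair}, and $B$ is a \emph{spectrum} of $A$, if $H=(\chi_b(a))_{b\in B,\,a\in A}$ is a Hadamard matrix, that is, $HH^{\T}=mI$. Then also $H^{\T}H=mI$, and the two identities say that
\begin{equation}\label{eq:pair}
\Sigma_A\cap(B+B)=\emptyset,\qquad \Sigma_B\cap(A+A)=\emptyset .
\end{equation}
Either set may be translated without affecting this. A transversal of a subspace $K$ is a tile, and it has the spectrum $K^\perp$.

A binary square matrix $\Lambda$ is \emph{log-Hadamard} if $((-1)^{\Lambda_{ij}})$ is a Hadamard matrix. It is \emph{dephased} if its first row and column are zero. The following correspondence is essentially \cite[Theorem~4.7]{AAB17}.

\begin{lemma}\label{lem:reduce}
A spectral subset of $\F_2^d$ of size $m$ gives a dephased log-Hadamard matrix of order $m$ and rank at most $d$. A dephased log-Hadamard matrix of order $m$ and rank $r$ gives a spectral pair $(A,B)$ of size $m$ in $\F_2^r$ in which each of $A$ and $B$ contains $0$ and spans $\F_2^r$.
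\end{lemma}

\begin{proof}
For the first statement, translate the set and its spectrum to contain $0$ and take the matrix $(b\cdot a)$. For the second, a rank factorization gives $\Lambda_{ij}=b_i\cdot a_j$, where the $a_j$ span $\F_2^r$ and so do the $b_i$. The $a_j$ are distinct because the columns are, and similarly for the $b_i$. The zero row and column correspond to zero vectors.
\end{proof}

A \emph{code} is a subspace of $\F_2^m$, and words are multiplied coordinatewise. A code is \emph{doubly even} or \emph{triply even} if all its weights are divisible by $4$ or by $8$, respectively. By inclusion and exclusion, a product of two words of a doubly even code has even weight, and so does a product of three words of a triply even code. We write $\mathrm{RM}(1,4)$ for the code of affine functions on $\F_2^4$. For $S\subseteq\{1,\dots,10\}$, let $\partial S\in\F_2^{45}$ be the indicator of the pairs with exactly one element in $S$.

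\begin{theorem}[Betsumiya and Munemasa \cite{BM12}]\label{thm:BM}
Up to permutation of coordinates, a maximal triply even code of length $48$ is one of the following.
\begin{enumerate}
\item[(a)] One of seven codes of dimension $13$, each generated by $(\one\,|\,0)$ and the words $(c\,|\,c)$, where $c$ runs through a doubly even self-dual code of length $24$.
\item[(b)] One of two codes of the form $\mathrm{RM}(1,4)\oplus M'$, with $M'$ of length $32$. Their dimensions are $14$ and $15$.
\item[(c)] The code of dimension $9$ generated by $\one$ and the words $(\partial S\,|\,000)$ with $|S|$ even.
\end{enumerate}
\end{theorem}

\section{Dense spectral sets}\label{sec:dense}

By a \emph{plane} we mean a two-dimensional linear subspace of $G$. The first lemma uses the identity behind Fon-Der-Flaass's bound on correlation immunity \cite{FdF07}.

\begin{lemma}\label{lem:plane}
Let $X\subseteq G$ with $|X|\ne n/2$. Every $u\in\Sigma_X$ lies in a plane $K$ with $K\setminus\{0\}\subseteq\Sigma_X$.
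\end{lemma}

\begin{proof}
Transforming $\one_X=\one_X^2$ gives $n\wh X(u)=\sum_v\wh X(v)\wh X(u+v)$. Hence
\[
\sum_{v\ne0,u}\wh X(v)\wh X(u+v)=(n-2|X|)\,\wh X(u)\ne0 .
\]
Take $v$ from a nonzero term and let $K=\{0,u,v,u+v\}$.
\end{proof}

\begin{lemma}\label{lem:uncovered}
Let $(A,B)$ be a spectral pair of size $m$. Let $K$ and $L$ be planes with $K\setminus\{0\}\subseteq\Sigma_B$ and $L\setminus\{0\}\subseteq\Sigma_A$, and put
\[
P=G\setminus(A+K),\qquad Q=G\setminus(B+L).
\]
Then the sums $A+K$ and $B+L$ are direct, so that $|P|=|Q|=n-4m$. Every real function $f$ supported on $P$ satisfies
\begin{equation}\label{eq:lower}
\sum_{y\in Q}\wh f(y)^2\ \ge\ (16m-3n)\,\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The sums are direct by \eqref{eq:pair}. Fix $l\in L$. The characters $\chi_{b+l}$, $b\in B$, are pairwise orthogonal on $G$ and on each of the four disjoint sets $A+k$, $k\in K$. They are therefore pairwise orthogonal on $P$, and Bessel's inequality gives
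\[
\sum_{b\in B}\wh f(b+l)^2\le|P|\,\|f\|^2 .
\]
Subtract these four inequalities from $\sum_y\wh f(y)^2=n\|f\|^2$. Since $n-4|P|=16m-3n$, the result is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Transversals of subspaces are spectral tiles. Suppose that $A\oplus T=G$ with $0\in T$. Then $|T|\in\{1,2,4\}$ and $(A+A)\cap(T+T)=\{0\}$. If $|T|\le2$, then $T$ is a subspace. If $|T|=4$, any two distinct nonzero elements of $T$ span a plane $K\subseteq T+T$, and $A\oplus K=G$.

Now let $(A,B)$ be a spectral pair of size $m$ with $3n/16<m<n$. For $u\in\Sigma_B$ the sets $A$ and $A+u$ are disjoint. So $m\le n/2$, and in case of equality $A$ is a transversal of $\{0,u\}$. Let $m<n/2$. By Lemma~\ref{lem:plane}, planes $K$ and $L$ as in Lemma~\ref{lem:uncovered} exist. So $m\le n/4$, and in case of equality $A$ is a transversal of $K$.

It remains to exclude $3n/16<m<n/4$. Fix $L$. The set $Q=G\setminus(B+L)$ is neither empty nor all of $G$, so there is some $u\in\Sigma_Q$. As $\wh Q(u)=-\wh B(u)\wh L(u)$, we have $u\in\Sigma_B$. By Lemma~\ref{lem:plane} we may now choose $K$ to contain $u$. Then $P+u=P$.

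For $\varepsilon\in\F_2$, the functions supported on $P$ that satisfy $f(x+u)=(-1)^\varepsilon f(x)$ form a space of dimension $|P|/2$. Their transforms vanish outside $\{y:u\cdot y=\varepsilon\}$. By \eqref{eq:lower} the map $f\mapsto\wh f|_Q$ is injective on this space, and therefore
\[
|\{y\in Q:u\cdot y=\varepsilon\}|\ \ge\ |P|/2=|Q|/2 .
\]
This holds for both values of $\varepsilon$. Hence $\wh Q(u)=0$, contrary to the choice of $u$.
\end{proof}

\begin{remark}\label{rem:odd}
In $\F_p^d$ with $p$ odd, $\Sigma_X$ is closed under nonzero scalar multiples, by Galois conjugation. The same argument can therefore be run with lines $K$ and $L$ and with the $p$ eigenspaces of translation by $u$. The constant in \eqref{eq:lower} becomes $p^2m-(p-1)p^d$. Thus a spectral subset of $\F_p^d$ with more than $(p-1)p^{d-2}$ points is the whole space or a transversal of a line.
\end{remark}

\section{Counting spectral sets and tiles}\label{sec:count}

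By the Cauchy--Binet formula, a fixed set of size $m$ is a spectrum of at most $(n/m)^m$ sets. We show that essentially the same bound holds for all spectra together. To avoid paying for the choice of the spectrum we record only a small part of it, in the spirit of the fingerprints of Kleitman and Winston \cite{KW82}.

\begin{proposition}\label{prop:count}
Uniformly for $n/16\le m\le n$, the number of spectral subsets of $G$ of size $m$ is at most $(n/m)^m2^{o(n)}$.
\end{proposition}

\begin{proof}
Fix $0<\delta<1$. Let $r_B(u)$ be the number of ordered pairs in $B$ with sum $u$, and call $u\ne0$ \emph{popular} for $B$ if $r_B(u)\ge\delta n$. Keep each element of $B$ independently with probability $n^{-1/3}$. A popular $u$ is the sum of at least $\delta n/2$ disjoint pairs, so the probability that none of them is kept is at most $\exp(-\delta n^{1/3}/2)$. For large $n$, every $B$ therefore has a subset $F$ with $|F|\le2n^{2/3}$ such that $F+F$ contains all popular elements.

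For each spectral set of size $m$ choose a spectrum $B$ and such a subset $F$. Sorting the spectral sets by $F$ gives $2^{o(n)}$ classes. Fix a class, and let $B_0$ be the spectrum chosen for one of its members. For every $A$ in the class, $\wh A$ vanishes on $(F+F)\setminus\{0\}$, and hence at all elements popular for $B_0$.

Let $M=(\chi_b(x))_{b\in B_0,\,x\in G}$, and let $M_A$ be the square submatrix with columns in $A$. The eigenvalues $\lambda_1,\dots,\lambda_m\ge0$ of $M_AM_A^{\T}/m$ satisfy
\[
\sum_i(\lambda_i-1)^2=\frac1{m^2}\sum_{u\ne0}r_{B_0}(u)\wh A(u)^2\le\frac{\delta n\cdot nm}{m^2}\le16\delta n .
\]
Thus $\sum_i|\lambda_i-1|\le4\sqrt\delta\,n$. Consider the positive definite $n\times n$ matrix $S=M^{\T}M/m+\delta I$. Since $\lambda+\delta\ge\delta^{|\lambda-1|}$ for $\lambda\ge0$, its principal minor on $A$ is
\[
\prod_i(\lambda_i+\delta)\ \ge\ \delta^{4\sqrt\delta\,n}.
\]
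The sum of all $m\times m$ principal minors of $S$ is the coefficient of $z^m$ in $\det(I+zS)$. As $MM^{\T}=nI$, we have
\[
\det(I+zS)=\bigl(1+z(n/m+\delta)\bigr)^m(1+z\delta)^{n-m}.
\]
Setting $z=\delta^{-1/2}$ bounds that coefficient by
\[
(n/m+2\sqrt\delta)^m(1+\sqrt\delta)^n\le(n/m)^me^{3\sqrt\delta\,n}.
\]
So the class has at most $(n/m)^m\exp\bigl((3+4\log(1/\delta))\sqrt\delta\,n\bigr)$ members. The proposition follows because $\delta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
There are at most $2^{0.34n}$ sets of size at most $n/16$, by the entropy bound for binomial sums. For $m\le3n/16$ we have $(n/m)^m\le(16/3)^{3n/16}<2^{0.453n}$. By Proposition~\ref{prop:count} there are thus $O(2^{0.46n})$ spectral sets of size at most $3n/16$.

A tile of size greater than $n/16$ and at most $3n/16$ satisfies $A\oplus T=G$ with $|T|=8$. Given $T$, we build $A$ by repeatedly covering the first uncovered point with one of the eight translates of $T$ that contain it (compare \cite{BKT}). Hence there are at most $n^8\,8^{n/8}=n^8\,2^{3n/8}$ such tiles.

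By Theorem~\ref{thm:dense}, the remaining spectral sets and the remaining tiles are the same sets, namely $G$ and the transversals of subspaces with two or four elements. The number of these subspaces is
\[
(n-1)+\tfrac16(n-1)(n-2)=\tfrac16(n-1)(n+4),
\]
and each has $2^{n/2}=4^{n/4}$ transversals. Let $K\ne K'$ be two of them with the same size. According as $|K+K'|$ is $4$, $8$ or $16$, there are $2$, $8$ or $24$ ways to choose a common transversal inside a coset of $K+K'$. So $K$ and $K'$ have at most $2^{3n/8}$ common transversals. The overcount is $O(n^42^{3n/8})$, and the theorem follows.
\end{proof}

\section{Cardinalities of spectral sets}\label{sec:card}

Put $h_r(j)=\sum_{i\le j}\binom ri$. Kadowaki \cite[Section~4]{Kad26} bounds the size of a spectral set through the $2$-adic valuation of a determinant. The next bound treats the invariant factors one at a time. It reflects the classical fact that the invariant factors of a Hadamard matrix of order $m$ fall into pairs with product $m$; we give a direct proof.

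\begin{lemma}\label{lem:adic}
Let $(A,B)$ be a spectral pair in $\F_2^r$ of size $m=2^\nu q$, with $q$ odd. If $i,j\ge0$ and $i+j=\nu-1$, then $m\le h_r(i)+h_r(j)$.
\end{lemma}

\begin{proof}
Regard coordinates as integers $0$ and $1$, and write $a^J=\prod_{k\in J}a_k$. The entries of the Hadamard matrix $H$ of the pair are
\[
(-1)^{a\cdot b}=\prod_{k=1}^r(1-2a_kb_k)=\sum_{J}(-2)^{|J|}a^Jb^J .
\]
Collecting the terms with $|J|\le k$ gives $H=H_k+2^{k+1}R_k$, with integer matrices $H_k$ and $R_k$, where $H_k$ has rational rank at most $h_r(k)$. If $m>h_r(i)+h_r(j)$, there is an integer vector $v$ with coprime entries such that $H_iv=0$ and $H_j^{\T}R_iv=0$. Then
\[
mv=H^{\T}Hv=2^{i+1}H^{\T}R_iv=2^{\nu+1}R_j^{\T}R_iv,
\]
which is impossible because $v$ has an odd entry.
\end{proof}

\begin{table}[ht]
\centering
\caption{Lemma~\ref{lem:adic} for $r=9$, with $|i-j|\le1$.}\label{tab:adic}
\begin{tabular}{lrrrrrr}
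\toprule
$\nu$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\midrule
$h_9(i)+h_9(j)$ & $11$ & $20$ & $56$ & $92$ & $176$ & $260$\\
$3\cdot2^\nu$ & $12$ & $24$ & $48$ & $96$ & $192$ & $384$\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:48}
If $r\le9$ and $\F_2^r$ contains a spectral set whose size $m$ is not a power of two, then $m=48$ and $r=9$.
\end{corollary}

\begin{proof}
A Hadamard matrix of order greater than two has order divisible by four, and $3\cdot2^\nu\le m\le512$. Hence $2\le\nu\le7$, and Table~\ref{tab:adic} leaves only $m=48$. Finally, $h_8(1)+h_8(2)=46<48$.
\end{proof}

\section{Cubic forms of a spectral pair of size 48}\label{sec:cubic}

In this section $V=\F_2^9$, and $(A,B)$ is a spectral pair of size $48$ in $V$, with Hadamard matrix $H$. We assume that $A$ and $B$ both contain $0$ and span $V$. These hypotheses are symmetric in $A$ and $B$.

For $X\in\{A,B\}$, let $C_X\subseteq\F_2^X$ be the code of affine functions restricted to $X$. It has dimension ten. Let $C_X^2$ be the span of the products of two words of $C_X$, that is, the code of restrictions of polynomial functions of degree at most two. Let $I_X$ be the space of polynomial functions of degree at most two on $V$ that vanish on $X$. Then
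\begin{equation}\label{eq:46}
\dim C_X^2+\dim I_X=h_9(2)=46 .
\end{equation}

The code $C_B$ is generated by $\one$ and the words $(a\cdot b)_{b\in B}$ with $a\in A\setminus\{0\}$. The latter have weight $24$ and meet pairwise in $12$ positions. Hence $C_B$ is doubly even, and in particular self-orthogonal. The trilinear form
\[
\tau_B(x,y,z)=\sum_{b\in B}(x\cdot b)(y\cdot b)(z\cdot b)\in\F_2
\]
is therefore alternating. Its \emph{radical} is $\{x:\tau_B(x,\cdot,\cdot)=0\}$, and its \emph{rank} $\rho_B$ is the codimension of the radical. Define $\tau_A$ and $\rho_A$ in the same way.

\begin{lemma}\label{lem:square}
We have $(C_A^2)^\perp\subseteq C_A$. Moreover, $\dim C_A^2=38+\rho_A$ and $\dim I_A=8-\rho_A$.
\end{lemma}

\begin{proof}
We show that $C_A^\perp\subseteq C_A^2$. Let $S\subseteq A$ be the support of a word of $C_A^\perp$. Then $|S|$ is even, and for each $b$ the number of $a\in S$ with $a\cdot b=1$ is even. So every entry of $H\one_S$ is congruent to $|S|$ modulo $4$. Let $v$ be the integer vector $\one_S$, with one entry $1$ changed to $-1$ if $|S|\equiv2\pmod4$. Then $y=Hv/4$ is an integer vector, and $H^{\T}y=12v$. Thus the function
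\[
\Phi(x)=\sum_{b\in B}y_b(-1)^{x\cdot b}\qquad(x\in V)
\]
satisfies $\Phi(a)=12v_a$ for $a\in A$.

Use coordinates $x_1,\dots,x_9\in\{0,1\}$ with respect to a basis contained in $A$. Expanding as in the proof of Lemma~\ref{lem:adic} gives $\Phi(x)=\sum_J2^{|J|}c_Jx^J$ with integers $c_J$. Since $\Phi$ is divisible by $4$ at $0$ and at the basis vectors, its constant and linear coefficients are divisible by $4$. Hence $\Phi/4$ has integer coefficients, and its reduction modulo $2$ has degree at most two. On $A$ this reduction equals $\one_S$. So $C_A^\perp\subseteq C_A^2$, and the first assertion follows by duality.

Because $C_A$ is self-orthogonal, the word $(c+x\cdot a)_{a\in A}$ is orthogonal to $C_A^2$ exactly when $x$ lies in the radical of $\tau_A$. Therefore $\dim(C_A^2)^\perp=10-\rho_A$. This gives $\dim C_A^2$, and \eqref{eq:46} gives $\dim I_A$.
\end{proof}

Define $g\colon V\to\F_2$ by $g(x)=\wh B(x)/8\bmod2$. If the word $(x\cdot b)_{b\in B}$ has weight $w$, then $\wh B(x)=48-2w$, so $g(x)\equiv w/4$. This is the cubic function of a doubly even code, familiar from code loops \cite{Gri86} and from \cite{BM12}. Write $D_yg(t)=g(t+y)+g(t)$. Divide the identity
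\[
\sum_{b\in B}\chi_t(b)\,(1-\chi_x(b))(1-\chi_y(b))(1-\chi_z(b))
=8\sum_{\substack{b\in B\\ x\cdot b=y\cdot b=z\cdot b=1}}\chi_t(b)
\]
by $8$ and reduce modulo $2$. This yields
\begin{equation}\label{eq:third}
D_xD_yD_zg(t)=\tau_B(x,y,z)\qquad\text{for all }t\in V .
\end{equation}
On $A+A$ the transform $\wh B$ takes only the values $0$ and $48$, so
\begin{equation}\label{eq:vanish}
g(a+a')=0\qquad(a,a'\in A).
\end{equation}

\begin{lemma}\label{lem:ranks}
We have $\rho_A+\rho_B\le8$ and $\min(\rho_A,\rho_B)=3$.
\end{lemma}

\begin{proof}
Let $a\in A$. By \eqref{eq:third}, the function $D_ag$ has degree at most two, and its associated bilinear form is $\tau_B(a,\cdot,\cdot)$. By \eqref{eq:vanish} it lies in $I_A$. Since $A$ spans $V$, these bilinear forms span a space of dimension $\rho_B$. Hence $\rho_B\le\dim I_A=8-\rho_A$.

An alternating trilinear form on a space of dimension one, two or four has a nonzero radical. So the smaller of the two ranks is $0$ or $3$. Suppose that $\rho_B=0$. Then $g$ has degree at most two. It vanishes at $0$, at the vectors of a basis contained in $A$, and at their pairwise sums, so $g=0$. Thus $C_B$ is triply even. Any triply even code containing $C_B$ lies in $(C_B^2)^\perp$, which is contained in $C_B$ by Lemma~\ref{lem:square}. So $C_B$ is a maximal triply even code of dimension ten, contrary to Theorem~\ref{thm:BM}. By symmetry $\rho_A\ne0$ as well.
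\end{proof}

\begin{lemma}\label{lem:hyperplane}
Suppose that $\rho_B=3$. There is a subspace $E\subseteq V$ of dimension eight on which $g$ vanishes, and a coset of $E$ that contains at least $36$ points of $A$.
\end{lemma}

\begin{proof}
Let $U$ be the radical of $\tau_B$. On $V/U\cong\F_2^3$ the form $\tau_B$ is the determinant. Let $U_0$ be the span of $(A+A)\cap U$. If $u=a+a'\in U$, then $D_ug$ is affine by \eqref{eq:third} and vanishes on $A+a$ by \eqref{eq:vanish}. The set $A+a$ spans $V$ affinely, so $D_ug=0$. Hence $g$ is constant on the cosets of $U_0$.

Choose points $a_1,\dots,a_k\in A$, one from each coset of $U$ that meets $A$. Then $k\le8$ and $A\subseteq\bigcup_i(a_i+U_0)$. The images of the $a_i$ affinely span $V/U_0$, whose dimension we call $e$; note that $e\ge3$. Polynomial functions of degree at most two on $V/U_0$ that vanish at these images pull back to elements of $I_A$. Since $\rho_A\ge3$, Lemma~\ref{lem:square} gives
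\begin{equation}\label{eq:few}
1+e+\binom e2-k\ \le\ \dim I_A\ \le\ 5 .
\end{equation}

We claim that the images are affinely independent. Suppose that $\sum_{i\in S}a_i\in U_0$ for a nonempty set $S$ of even size. Two distinct points of $\F_2^3$ never sum to zero, and neither do six, so $|S|$ is $4$ or $8$. Let $S=\{1,2,3,4\}$, say. For $a\in A$, equation \eqref{eq:third} expresses $\tau_B(a_1+a_2,a_1+a_3,a_1+a)$ as the sum of the values of $g$ at
\[
0,\quad a_1+a_2,\quad a_1+a_3,\quad a_2+a_3,\quad a+a_1,\quad a+a_2,\quad a+a_3
\]
and at $a+a_1+a_2+a_3$. The last point is congruent to $a+a_4$ modulo $U_0$, so all eight values are zero. Thus $\tau_B(a_1+a_2,a_1+a_3,\cdot)=0$. This is impossible, because $a_1+a_2$ and $a_1+a_3$ are independent modulo $U$. The only possible relation therefore has $|S|=k=8$. But then $e=6$, and the left side of \eqref{eq:few} is $14$. The claim follows.

Now $k=e+1$, and \eqref{eq:few} reads $\binom e2\le5$. So $e=3$, $k=4$ and $U_0=U$. Number the points so that $a_4+U$ contains at most $12$ points of $A$, and put
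\[
E=U+\{0,\ a_1+a_2,\ a_1+a_3,\ a_2+a_3\}.
\]
Then $g$ vanishes on $E$ by \eqref{eq:vanish}, and $a_1+E$ contains every point of $A$ outside $a_4+U$.
\end{proof}

\section{Proof of the rank-ten conjecture}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the first assertion fails. By Lemma~\ref{lem:reduce} and Corollary~\ref{cor:48} there is a spectral pair $(A,B)$ as in Section~\ref{sec:cubic}. By Lemma~\ref{lem:ranks} we may assume that $\rho_B=3$. Lemma~\ref{lem:square}, applied to $B$, gives
\begin{equation}\label{eq:41}
\dim C_B^2=41 .
\end{equation}
Take $E$ from Lemma~\ref{lem:hyperplane}, and let
\[
D=\{(c+x\cdot b)_{b\in B}:c\in\F_2,\ x\in E\}\subseteq C_B .
\]
This code has dimension nine and contains $\one$. It is triply even because $g$ vanishes on $E$. A translate of $A$ has $36$ points in $E$, and they give $36$ words of $D$ at mutual distance $24$. These distances do not change when some of the words are complemented. Let $M$ be a maximal triply even code containing $D$. We go through the cases of Theorem~\ref{thm:BM}.

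In case (a), the words $(c\,|\,c)$ form a hyperplane of $M$ that contains $\one$. So $D$ has an eight-dimensional subcode $D_0$ that contains $\one$ and consists of such words. A product of two of them has the form $(c'\,|\,c')$ with $c'\in\F_2^{24}$ of even weight, so these products span at most $23$ dimensions. Write $C_B=D_0+\langle s,t\rangle$. Then $C_B^2$ is spanned by these products, the spaces $sD_0$ and $tD_0$, and the word $st$. Hence
\[
\dim C_B^2\le23+8+8+1=40,
\]
contrary to \eqref{eq:41}.

In case (b), complement some of the $36$ words so that all their components in $\mathrm{RM}(1,4)$ are linear functions. There are $16$ linear functions, so three of the words have the same component. Each of the other $32$ coordinates contributes at most $2$ to the sum of the three distances between these words. That sum is therefore at most $64$, whereas it should be $72$.

In case (c), we may take the $36$ words to have the form $(\partial S\,|\,000)$ with $|S|$ even. The distance between $\partial S$ and $\partial S'$ is $j(10-j)$, where $j=|S\mathbin{\triangle}S'|$. It equals $24$ only for $j=4$ and $j=6$. The $36$ sets $S$ and their complements are thus $72$ even subsets of a ten-element set at mutual distance at least four. Each is at distance one from ten odd subsets, and these $720$ odd subsets are distinct. But there are only $512$ odd subsets.

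This proves the first assertion. By Lemma~\ref{lem:reduce}, every spectral subset of $\F_2^d$ with $d\le9$ has size a power of two. For $d\ge10$, the twelve-point spectral pair in $\F_2^{10}$ from \cite[Section~5]{FS20} remains a spectral pair when zero coordinates are appended.
\end{proof}

\begin{corollary}\label{cor:nine}
A spectral subset of $\F_2^9$ that does not tile has $32$ or $64$ elements.
\end{corollary}

\begin{proof}
Its size is a power of two by Theorem~\ref{thm:main}, and at most $96$ by Theorem~\ref{thm:dense}. Spectral sets with $1$, $2$, $4$, $8$ or $16$ elements tile in every binary vector space \cite[Lemmas~2.3 and~2.4, Corollary~7.1]{Kad26}.
\end{proof}

\begin{remark}\label{rem:open}
For size $32$, the method of \cite{Kad26} reduces the question to the $2{,}040$ classes of Hadamard matrices of order $32$, up to transposition, whose dephased rank is at most nine. We have not carried out this computation. Size $64$ has density $1/8$, below the range of Theorem~\ref{thm:dense}. We do not know whether the constant $3/16$ in that theorem can be lowered; the twelve-point set in $\F_2^{10}$ shows that it cannot be replaced by any number smaller than $3/256$.
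\end{remark}

\end{document}
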